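\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\OO}{\mathcal O}
\newcommand{\calG}{\mathcal G}\newcommand{\calH}{\mathcal H}\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}\newcommand{\calM}{\mathcal M}\newcommand{\calV}{\mathcal V}
\newcommand{\calY}{\mathcal Y}\newcommand{\calB}{\mathcal B}\newcommand{\calA}{\mathcal A}
\newcommand{\q}{\mathfrak q}\newcommand{\h}{\mathfrak h}\newcommand{\frS}{\mathfrak S}
\newcommand{\Kbar}{\overline K}\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\conn}{\mathrm{conn}}\newcommand{\der}{\mathrm{der}}\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Res}{Res}
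\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\Lie}{Lie}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A sharp open image theorem for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$. Zywina proved that, once $\ell$ passes an effective bound, the index of the $\ell$-adic Galois image of $A$ in the $\ZZ_\ell$-points of its Zariski closure is bounded in terms of $g$ and $[K:\QQ]$. In the same range, we show that the index is $O_g([K:\QQ])$, and that it is at most $2^{1-g}g^{g/2}$ if $\ell$ is unramified in $K$ and $A$ is semistable above $\ell$. The linear growth is optimal, and the second bound is attained for infinitely many $g$. At semistable primes we also determine exactly the subgroup generated by inertia above $\ell$. The Mumford--Tate conjecture is not assumed.
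\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is a number field with absolute Galois group $\Gal_K=\Gal(\Kbar/K)$, and $A/K$ is an abelian variety of dimension $g\geq1$. For a prime $\ell$, write $T_\ell$ for the Tate module of $A$, put $V_\ell=T_\ell\otimes\QQ_\ell$, and consider the representation
\[
\rho_{A,\ell}\colon\Gal_K\to\Aut_{\ZZ_\ell}(T_\ell).
\]
Let $G_{A,\ell}$ and $\calG_{A,\ell}$ be the Zariski closures of its image in $\GL_{V_\ell}$ and $\GL_{T_\ell}$. By a theorem of Bogomolov, the index
\[
i_\ell(A):=[\calG_{A,\ell}(\ZZ_\ell):\rho_{A,\ell}(\Gal_K)]
\]
is finite. Zywina \cite{Zyw} showed that $i_\ell(A)\ll_{g,[K:\QQ]}1$ for all $\ell$ beyond an effective bound. Our aim is to find the true size of this index. Much of the work concerns the following subgroup.

\begin{definition}
The \textsf{inertial image} $J_{A,\ell}$ is the closed subgroup of $\rho_{A,\ell}(\Gal_K)$ generated by the images of the inertia groups at all places of $\Kbar$ above $\ell$.
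\end{definition}

\subsection{Some quantities}
The neutral component $G^\circ_{A,\ell}$ is reductive, and its rank $r$ is the same for all $\ell$. We write $\calG^\circ_{A,\ell}$ for its closure in $\GL_{T_\ell}$. The component group of $G_{A,\ell}$ cuts out an extension $K_A^\conn/K$ that is independent of $\ell$ and has degree $O_g(1)$. Let $h(A)$ be the stable Faltings height. Fix a prime $\q$ of good reduction whose Frobenius eigenvalues generate a free abelian group of rank $r$. For all this, see \cite[\S2]{Zyw}.

Let $\pi_1$ be the algebraic fundamental group of $G^\circ_{A,\ell}$, that is, the cocharacter group of a maximal torus modulo the coroots. An embedding $\iota\colon\Kbar\hookrightarrow\Qbar_\ell$ determines a place of $K$, with ramification index $e_\iota$ over $\ell$, and a Hodge--Tate cocharacter $\mu_\iota$ of $G^\circ_{A,\ell}$. Define
\[
\Lambda:={\sum}_\iota\ \ZZ\, e_\iota[\mu_\iota]\subseteq\pi_1.
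\]
Suppose that $\calG^\circ_{A,\ell}$ is reductive. Then the arithmetic Frobenius $\sigma$ at $\ell$ acts on $\pi_1$ and preserves $\Lambda$. If $\Lambda$ has finite index, we let $\calG^\Lambda\to\calG^\circ_{A,\ell}$ be the central isogeny whose source has fundamental group $\Lambda$.

Finally, let $b(n)$ be $2^{1-n}$ times the largest determinant of an $n\times n$ matrix with entries $\pm1$. This is also the largest determinant of a $\{0,1\}$-matrix of order $n-1$, so it is a nondecreasing sequence of integers. It begins $1,1,1,2,3,5$, and Hadamard's inequality gives $b(n)\leq2^{1-n}n^{n/2}$.

\subsection{Main results}

\begin{thm}\label{T:main}
One can choose constants $c,\gamma\geq1$, depending only on $g$, so that the following hold for every prime
\begin{equation}\label{E:range}
\ell\geq c\cdot\max\{[K:\QQ],h(A),N(\q)\}^\gamma.
\end{equation}
\begin{enumerate}
\item[(a)] If $\ell$ is unramified in $K$ and $A$ is semistable at the places above $\ell$, then
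\[
i_\ell(A)\leq b(g)\leq 2^{1-g}g^{g/2}.
\]
\item[(b)] If $A$ is semistable at the places above $\ell$, then $\Lambda$ has finite index in $\pi_1$, the group $J_{A,\ell}$ is the image of $\calG^\Lambda(\ZZ_\ell)$, and
\[
[\calG^\circ_{A,\ell}(\ZZ_\ell):J_{A,\ell}]=[\pi_1:\Lambda+(\ell\sigma-1)\pi_1].
\]
\item[(c)] With no condition on ramification or reduction,
\[
i_\ell(A)\leq 52^g\,b(g)\,[K_A^\conn:\QQ]\ll_g[K:\QQ].
\]
The factor $[K_A^\conn:\QQ]$ can be omitted when $\ell$ is unramified in $K_A^\conn$.
\end{enumerate}
\end{thm}

For $g\leq3$, part (a) says that the Galois image is all of $\calG_{A,\ell}(\ZZ_\ell)$. In every dimension, part (b) gives the image itself after one extension that does not depend on $\ell$.

\begin{cor}\label{C:exact}
Suppose that $A$ is semistable, and let $K_1$ be the narrow Hilbert class field of $K_A^\conn$. For every $\ell$ satisfying \eqref{E:range}, the group $\rho_{A,\ell}(\Gal_{K_1})$ is the image of $\calG^\Lambda(\ZZ_\ell)$.
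\end{cor}

\begin{remark}
The range \eqref{E:range} is that of \cite[Theorem 1.2]{Zyw}. That theorem bounds $i_\ell(A)$ by an unspecified function of $g$ and $[K:\QQ]$, and by one of $g$ alone if $\ell$ is unramified in $K_A^\conn$. We use its other two assertions, which are recalled in \S\ref{SS:H}. Bisatt and Lombardo \cite{BL} give an explicit range when the monodromy group is $\mathrm{GSp}_{2g}$.

For absolutely simple CM abelian varieties, Lombardo \cite[Theorem 1.3]{Lom} obtained a bound linear in the degree. It involves the component group of the kernel of the reflex norm, whose order he bounds by $2^{-g-1}(g+2)^{(g+2)/2}$. The use of Hadamard's inequality comes from his paper, and \S\ref{S:abelian} adapts his class field theory argument.

The role of $\pi_1$, and of lifting Galois representations along isogenies, goes back to Wintenberger \cite{Win95,Win02}. Assuming the Mumford--Tate conjecture, Cadoret and Moonen \cite{CM} prove that the adelic image is open if the conjugates of the Hodge cocharacter generate $\pi_1$.
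\end{remark}

The range \eqref{E:range} shrinks when $K$ is enlarged. The next theorem shows that only the ramification above $\ell$ matters, and not the degree of the extension.

\begin{thm}\label{T:base}
The constant $c$ can be chosen with the following further property. Let $\ell$ satisfy \eqref{E:range}, let $L/K$ be any finite extension, and let $e$ be the least common multiple of its ramification indices above $\ell$. If $\ell\geq c\,e\,[K:\QQ]$, then $\rho_{A,\ell}(\Gal_L)$ contains the commutator subgroup of $\calG^\circ_{A,\ell}(\ZZ_\ell)$, and parts (a)--(c) of Theorem~\ref{T:main} hold for $A_L$.
\end{thm}

Our last theorem concerns optimality.

\begin{thm}\label{T:sharp}\hfill
\begin{enumerate}
\item[(i)] Suppose that $g$ is a power of $2$, or that $g-1$ is a prime power congruent to $3$ modulo $4$. Then some abelian variety $A$ of dimension $g$ over a number field has $i_\ell(A)=2^{1-g}g^{g/2}$ for a set of primes $\ell$ of positive density.
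\item[(ii)] For every $g$, some $A$ of dimension $g$ has $i_\ell(A)\geq(\frac12-o(1))^gg^{g/2}$ for infinitely many $\ell$. Here $o(1)\to0$ as $g\to\infty$.
\item[(iii)] For all $g$ and $d$, there are $A/K$ and $\ell$ satisfying \eqref{E:range} with $\dim A=g$ and $i_\ell(A)=[K:\QQ]=d$.
\end{enumerate}
\end{thm}

\begin{remark}
We do not determine the best constant in Theorem~\ref{T:main}(a) for every $g$, and the number $52$ has not been optimized. The linear dependence on $e$ in Theorem~\ref{T:base} is necessary. Indeed, take a non-CM elliptic curve over $\QQ$ and a large prime $\ell$. The field of definition of a subgroup of order $\ell$ has $e\leq\ell+1$, by the description of inertia in \cite[\S1.11]{Ser72}.
\end{remark}

\subsection{Notation}
We write $f\ll_g f'$ or $f=O_g(f')$ if $|f|/f'$ is bounded in terms of $g$. When $A$ and $\ell$ are fixed, we abbreviate
\[
\rho=\rho_{A,\ell},\qquad G=G^\circ_{A,\ell},\qquad\calG=\calG^\circ_{A,\ell},\qquad J=J_{A,\ell},
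\]
and we let $S$ be the closed commutator subgroup of $\calG(\ZZ_\ell)$. A \textsf{simple factor} of $G$ is an almost $\QQ_\ell$-simple factor of $G^\der$. The cocharacter group of a torus $D$ is $X_*(D)$. The valuation $v$ on $\CC_\ell$ has $v(\ell)=1$. The completed maximal unramified extension of $\QQ_\ell$ is $\breve\QQ_\ell$, with ring of integers $\breve\ZZ_\ell$.

\subsection{Overview}
Background is collected in \S\ref{S:background}. In \S\ref{S:lattice}, we show that the $\mu_\iota$ generate a subgroup of index at most $b(g)$ in $\pi_1$. The difficulty is to exclude a simple factor that commutes with every $\mu_\iota$. Pink's generation theorem \cite{Pink} does not suffice, since it concerns cocharacters that are conjugate to $\mu_\iota$ only in $\GL_{V_\ell}$. We show that such a factor would give infinitely many isogenous abelian varieties of bounded height, and we rule this out by arithmetic intersection theory. The link between inertia and heights in an isogeny class appears in the work of Kisin and Mocz \cite{KM}, who assume the Mumford--Tate conjecture.

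In \S\ref{S:local}, we compute the image of a single inertia group modulo $S$. Theorems \ref{T:main} and \ref{T:base} and Corollary~\ref{C:exact} are proved in \S\S\ref{S:ab}--\ref{S:base}, and Theorem~\ref{T:sharp} in \S\ref{S:sharp}.

\section{Background: monodromy groups and Hodge--Tate theory}\label{S:background}

\subsection{The Mumford--Tate group}\label{SS:MT}
Embed $\Kbar$ in $\CC$. Let $M$ be the Mumford--Tate group of $H_1(A(\CC),\QQ)$, and let $\mu$ be its Hodge cocharacter, with weights $0$ and $1$. We have $G\subseteq M_{\QQ_\ell}$ (Deligne). These two groups have the same commutant in $\End(V_\ell)$ (Faltings) and the same central torus (Vasiu, Ullmo--Yafaev). See \cite[\S\S2.3, 2.6]{Zyw} for references. If they also have the same rank, they are equal \cite[Lemma 7]{Win02}.

By \cite[Proposition 2.1]{Zyw},
\begin{equation}\label{E:conn}
i_\ell(A)=[\calG(\ZZ_\ell):\rho(\Gal_{K_A^\conn})].
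\end{equation}

\subsection{Hodge--Tate cocharacters}\label{SS:HT}
An embedding $\iota\colon\Kbar\hookrightarrow\Qbar_\ell$ gives an inertia group $I_\iota\subseteq\Gal_K$ and a Hodge--Tate decomposition $V_\ell\otimes\CC_\ell=V^0_\iota\oplus V^1_\iota$ into two spaces of dimension $g$. The cocharacter $\mu_\iota$ acts with weight $j$ on $V_\iota^j$. It factors through $G_{\CC_\ell}$, and $\mu_{\tau\iota}=\tau(\mu_\iota)$ for $\tau\in\Gal_{\QQ_\ell}$.

The conjugacy class $\{\mu\}$ is defined over $\Kbar$. The $\ell$-adic de Rham comparison isomorphism respects Hodge classes on abelian varieties \cite{Bla}, and hence
\begin{equation}\label{E:Blasius}
\mu_\iota\text{ belongs to the $M(\CC_\ell)$-conjugacy class }\iota\{\mu\}.
\end{equation}

Let $B/\Kbar$ be a principally polarized abelian variety. Let $\calB$ be its semi-abelian model over $\OO_{\CC_\ell}$ via $\iota$, with module of invariant differentials $\omega_\calB$. Through the Weil pairing, an element of $T_\ell(B)$ gives a homomorphism from the finite part of $\calB[\ell^\infty]$ to $\GG_m[\ell^\infty]$, and every such homomorphism arises in this way. Pulling back $dt/t$ defines the \textsf{Hodge--Tate map}
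\[
\alpha\colon T_\ell(B)\otimes\OO_{\CC_\ell}\to\omega_\calB.
\]
It is compatible with quasi-isogenies that preserve the polarizations, and its kernel spans the weight one space. For odd $\ell$, \cite[Th\'eor\`eme II.1.1]{Far} applied to the finite part gives
\begin{equation}\label{E:Fargues}
\ell\cdot\omega_\calB\subseteq\operatorname{im}\alpha.
\end{equation}

\subsection{Hypotheses on $\ell$}\label{SS:H}
We shall use \eqref{E:range} only through the following conditions:
\begin{enumerate}
\item[(H1)] $\calG$ is reductive over $\ZZ_\ell$;
\item[(H2)] $S\subseteq\rho(\Gal_K)$;
\item[(H3)] $\ell>\max\{3,2g,b(g)\}$, and $e_\iota<\ell-1$ for all $\iota$.
\end{enumerate}
For suitable $c$ and $\gamma$, parts (c) and (d) of \cite[Theorem 1.2]{Zyw} show that \eqref{E:range} implies (H1) and (H2). Increasing $c$ gives (H3). We assume these three conditions in \S\S\ref{S:lattice}--\ref{S:base}. In particular, Theorem~\ref{T:main} also holds in the range obtained under GRH in \cite{Zyw}.

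We use the following standard facts. By (H1), the group $G$ is quasi-split and splits over an unramified extension. The simply connected cover $\calG^{\rm sc}$ of $\calG^\der$ is a product of groups $\calH^{\rm sc}$, one for each simple factor $H$. Since $\ell\geq5$, the group $\calH^{\rm sc}(\ZZ_\ell)$ is topologically perfect, the group $\calH^{\rm sc}(\FF_\ell)$ is quasi-simple, and $\calH^\ad(\FF_\ell)$ acts faithfully on the latter. The commutator map of $\calG$ factors through $\calG^{\rm sc}$, so $S$ is the image of $\calG^{\rm sc}(\ZZ_\ell)$.

\begin{lemma}\label{L:tori}
Let $f\colon R\to D$ be a homomorphism of tori over $\ZZ_\ell$. Suppose that $Q=X_*(D)/fX_*(R)$ is finite of order prime to $\ell$. Then $D(\ZZ_\ell)/f(R(\ZZ_\ell))\cong Q/(\ell\sigma-1)Q$.
\end{lemma}
\begin{proof}
The map $f$ is smooth, so it is surjective on the kernels of reduction. We may therefore compute with $\FF_\ell$-points. Fix an isomorphism $\overline\FF_\ell^\times\cong\ZZ_{(\ell)}/\ZZ$. Then $D(\FF_\ell)$ is the kernel of $\ell\sigma-1$ on $X_*(D)\otimes\ZZ_{(\ell)}/\ZZ$. This operator is invertible on $X_*(D)\otimes\ZZ_{(\ell)}$. The snake lemma gives $D(\FF_\ell)\cong X_*(D)/(\ell\sigma-1)X_*(D)$, functorially in $D$.
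\end{proof}

\section{The lattice of Hodge--Tate cocharacters}\label{S:lattice}

Most of this section is devoted to the following proposition, which is proved in \S\S\ref{SS:orbit}--\ref{SS:end}.

\begin{prop}\label{P:touch}
For each simple factor $H$ of $G$, some $\mu_\iota$ does not commute with $H$.
\end{prop}

We first draw the consequence that we need. Fix a maximal torus $\mathsf T$ of $G$. Let $\Sigma\subseteq X_*(\mathsf T)$ be the set of cocharacters that are conjugate under $G(\CC_\ell)$ to some $\mu_\iota$. It is stable under the Weyl group and under $\Gal_{\QQ_\ell}$.

\begin{prop}\label{P:Hadamard}
We have $[X_*(\mathsf T):\ZZ\Sigma]\leq b(g)$.
\end{prop}
\begin{proof}
Take a simple factor $H$. By Proposition~\ref{P:touch}, some element of $\Sigma$ is moved by the reflection in a root of $H$. So $\QQ\Sigma$ contains a coroot of $H$, and by stability it contains them all. The map $G/G^\der\to(M/M^\der)_{\QQ_\ell}$ is an isogeny by \S\ref{SS:MT}. By \eqref{E:Blasius}, the image of $\Sigma$ consists of the Galois conjugates of the image of $\mu$. These span $X_*(M/M^\der)\otimes\QQ$, by the definition of $M$. Hence $\ZZ\Sigma$ has rank $r$.

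Choose a symplectic basis of $V_\ell\otimes\Qbar_\ell$ that diagonalizes $\mathsf T$. The multiplier and the first $g$ weights embed $X_*(\mathsf T)$ in $\ZZ^{g+1}$, and they send $\Sigma$ into $\{1\}\times\{0,1\}^g$.

Suppose that $r\leq g$. Choose $r$ coordinates, including the first, that are independent on $X_*(\mathsf T)$, and choose $r$ independent elements of $\Sigma$. The index is at most the absolute value of the resulting determinant. Replace each column $x$ other than the first by $2x-1$. This multiplies the determinant by $2^{r-1}$ and produces a matrix with entries $\pm1$. So the index is at most $b(r)\leq b(g)$.

Now suppose that $r=g+1$. Then $G=M_{\QQ_\ell}$. The sum of $\mu$ and its complex conjugate is the scalar cocharacter $w=(2;1,\dots,1)$, so $w\in\ZZ\Sigma$ by \eqref{E:Blasius}. Complete $w$ to a basis of $\QQ^{g+1}$ with elements $(1;x_i)$ of $\Sigma$. Subtracting $w/2$ from each of these shows that the basis has determinant
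\begin{equation}\label{E:det}
2^{1-g}\det(2x_1-1,\dots,2x_g-1).
\end{equation}
This has absolute value at most $b(g)$.
\end{proof}

\subsection{An orbit of bounded height}\label{SS:orbit}
Suppose, for a contradiction, that a simple factor $H$ commutes with every $\mu_\iota$. Of our hypotheses, we need only that $\ell\geq5$ and that $H$ is isotropic over $\QQ_\ell$. We may therefore enlarge $K$ and change $A$ by an isogeny. Assume that $A$ is principally polarized and that $K$ contains the reflex field of $M$.

For $a\in H(\QQ_\ell)$, let $A_a/\Kbar$ be the principally polarized abelian variety with an $\ell$-power quasi-isogeny $A_a\to A$ that identifies its Tate module with $aT_\ell$.

\begin{lemma}\label{L:height}
We have $|h(A_a)-h(A)|\leq g\log\ell$.
\end{lemma}
\begin{proof}
The quasi-isogeny identifies the lines of invariant top forms on $A_a$ and $A$. It has degree one, so it preserves the archimedean metrics. It also preserves the integral structures away from $\ell$. Now fix $\iota$. The element $a$ acts on $(V_\ell\otimes\CC_\ell)/V^1_\iota$, with determinant $1$ because $H$ is semisimple. So the lattices $\alpha(T_\ell\otimes\OO_{\CC_\ell})$ and $\alpha(aT_\ell\otimes\OO_{\CC_\ell})$ have the same determinant. By \eqref{E:Fargues}, the two integral structures at $\iota$ differ by a scalar with valuation in $[-g,g]$. Now average over the places above $\ell$.
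\end{proof}

Let $(M,X)$ be the Shimura datum of $A$, and let $x\in X$ be the Hodge structure of $A$. Let $U_n\subseteq M(\mathbb A_f)$ be the principal congruence subgroup of level $3\ell^n$ for $H_1(A(\CC),\ZZ)$, and let $\Sh_n/K$ be the Shimura variety of this level. It has a finite map to the Siegel moduli space $\calA_{g,3\ell^n}$. The cover $\Sh_\infty=\varprojlim\Sh_n\to\Sh_0$ is a torsor under $U=M(\QQ_\ell)\cap\Aut(T_\ell)$. A point of $\Sh_\infty(\Kbar)$ gives an abelian variety $B$ with an isomorphism $T_\ell\cong T_\ell(B)$.

For $0\leq n\leq\infty$, let $\Omega_n\subseteq\Sh_n(\Kbar)$ be the set of points $[x,a]$ with $a\in H(\QQ_\ell)$. The point $[x,a]$ gives $A_a$ with the isomorphism $a\colon T_\ell\to aT_\ell$.

Choose a $\QQ$-simple factor $M_0$ of $M^\ad$ in which $H$ has nontrivial image. An element of $M_0(\QQ)$ that fixes the image of $x$ centralizes its Mumford--Tate group $M_0$, and so is trivial. The image of $H(\QQ_\ell)$ in $M_0(\QQ_\ell)$ is unbounded, since $H$ is isotropic. Hence $\Omega_0$ has infinite image in a Shimura variety for $M_0$. Choose a component of the Zariski closure of $\Omega_0$ on which the map to that Shimura variety is not constant, and let $Y$ be its smooth locus. Enlarge $K$ so that $Y$ is defined over $K$.

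Let $M_1$ be the connected algebraic monodromy group of the family of abelian varieties over $Y$. The generic Mumford--Tate group on $Y$ is $M$, because $Y$ meets $\Omega_0$. So $M_1$ is a normal $\QQ$-subgroup of $M$ by \cite[Theorem 1]{And}. It surjects onto $M_0$. Otherwise a finite cover of $Y$ would have a nonconstant holomorphic map to a bounded domain.

Put $Y_0=Y$. By induction, choose an irreducible component $Y_{n+1}$, over $K$, of the preimage of $Y_n$ in $\Sh_{n+1}$, such that the points of $\Omega_{n+1}$ are dense in it. Let $\Delta\subseteq U$ be the subgroup that preserves every $Y_n$. It contains an $M(\QQ_\ell)$-conjugate of the monodromy group, so its Zariski closure contains $(M_1)_{\QQ_\ell}$.

\subsection{Hodge--Tate periods}
For $y\in\Sh_\infty(\Kbar)$ and an embedding $\iota$, let $z(y,\iota)\subseteq V_\ell\otimes\CC_\ell$ be the weight one space of the abelian variety attached to $y$. This is the Hodge--Tate period of \cite{Sch}. It satisfies $z(y\delta,\iota)=\delta^{-1}z(y,\iota)$ for $\delta\in M(\QQ_\ell)$. Let $Z$ be the fixed locus of $H$ in the Grassmannian of $g$-planes in $V_\ell$. By our assumption, $z(y,\iota)\in Z$ for all $y\in\Omega_\infty$ and all $\iota$.

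Choose a simple factor $M_{00}$ of $(M_0)_{\CC_\ell}$ in which $H$ has nontrivial image. The cocharacter $\mu$ is nontrivial in $M_0$, and $\Gal_\QQ$ permutes the geometric factors of $M_0$ transitively. So there is an $\iota_0$ such that $\iota_0\{\mu\}$ is nontrivial in $M_{00}$. From now on, $\iota$ runs over the embeddings that agree with $\iota_0$ on $K$. Apply \eqref{E:Blasius} to each fiber; see also \cite[Theorem 2.1.3]{CS}. It shows that every $z(y,\iota)$ lies in the flag variety $\mathcal F$ of $M_{\CC_\ell}$ attached to $\iota_0\{\mu\}$.

No point $z\in\mathcal F$ has $\Delta z\subseteq Z$. Indeed, we would then have $M_1z\subseteq Z$. The flag variety of $M_{00}$ is a factor of $\mathcal F$ on which $M_1$ acts transitively, so $H$ would act trivially on it. But it has positive dimension, so $M_{00}$ acts faithfully. By noetherianity, there are $\delta_1,\dots,\delta_t\in\Delta$ with
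\begin{equation}\label{E:empty}
\mathcal F\cap\delta_1Z\cap\dots\cap\delta_tZ=\emptyset.
\end{equation}

By \cite[Chapters IV and V]{FC}, the space $\calA_{g,3}$ has a projective toroidal compactification $\overline\calA$ over $\ZZ[1/3]$ that carries a semi-abelian scheme. For sufficiently divisible $k$, the bundle $(\det\omega)^{\otimes k}$ is the pullback of $\OO(1)$ by a morphism $j$ from $\overline\calA$ to a projective space, and $j$ is quasi-finite on $\calA_{g,3}$. Moreover, the Weil height of $j$ is bounded on any set of bounded Faltings height \cite[V.4]{FC}.

Choose such a $k$ for which $Z$ is the zero set of forms $f_1,\dots,f_s$ of degree $k$ in the Pl\"ucker coordinates, with coefficients in $\ZZ_\ell$. Substituting the $g\times g$ minors of $\alpha$ gives elements $f_i(y,\iota)\in(\det\omega_\calB)^{\otimes k}$. Put $\phi(y,\iota)=\min_iv(f_i(y,\iota))$. There is an integer $c_0\geq0$ such that
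\begin{equation}\label{E:phi}
\phi(y,\iota)=\infty\ \text{ for }y\in\Omega_\infty,\qquad\qquad
\min_{1\leq m\leq t}\phi(y\delta_m,\iota)\leq c_0\ \text{ for all }y\in\Sh_\infty(\Kbar).
\end{equation}
The second assertion follows from \eqref{E:empty} and the Nullstellensatz, since some minor of $\alpha$ has valuation at most $g$ by \eqref{E:Fargues}.

\subsection{A vertical divisor}
Let $\mathfrak l$ be the prime of $K$ given by $\iota_0$. Choose a normal, flat, projective $\OO_K$-scheme $\calY_0$ whose generic fiber is a compactification of $Y$. We require that $j$ extends to $\calY_0$ and that the map to $\overline\calA$ extends to $\calY_0[1/3]$. Fix $n\geq1$, and let $\calY_n$ be the normalization of $\calY_0$ in the function field of $Y_n$. The group $\Delta$ acts on it through a finite quotient. Let $\overline\calL$ be the pullback by $j$ of $\OO(1)$ with its Fubini--Study metric.

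The Hodge--Tate map modulo $\ell^n$ extends over $\calY_n[1/3]$. This is as in \cite{PS}, and we recall the argument. Let $\calB$ now be the semi-abelian scheme over $\calY_n[1/3]$. The level structure and the Weil pairing attach to each element of $T_\ell/\ell^n$ a character of $\calB[\ell^n]$ over $Y_n$. Let $R$ be the henselization of a local ring of $\calY_n[1/3]$. The character gives a point of the Cartier dual of the finite part of $\calB[\ell^n]_R$ over the fraction field of $R$. This point extends over $R$ by normality. Hence the character extends to all of the flat scheme $\calB[\ell^n]$. Pulling back $dt/t$ gives a section of $\omega_\calB/\ell^n$.

The forms $f_i$ thus define sections of $\calL/\ell^n$. Let $\mathcal I$ be the ideal sheaf that is generated by $\ell^n$ and the $f_i$ near the fiber over $\mathfrak l$, and is trivial away from that fiber. Let $\calY$ be the normalized blow-up of the product of the $\Delta$-translates of $\mathcal I$. Then $\Delta$ acts on $\calY$, and $\mathcal I\OO_\calY=\OO(-\calE)$ for a Cartier divisor $\calE$. Let $\calV$ be the part of the divisor of $\ell$ that lies over $\mathfrak l$. We have $0\leq\calE\leq n\calV$. The pullback of $\calE$ to the $\OO_{\CC_\ell}$-point given by $y\in Y_n(\Kbar)$ and $\iota$ has valuation $\min\{n,\phi(y,\iota)\}$, where $\phi$ is evaluated at any lift of $y$ to $\Sh_\infty$.

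\begin{lemma}\label{L:divisor}\hfill
\begin{enumerate}
\item[(i)] The bundle $\calM=\calL(-\calE)$ is nef on every fiber of $\calY$.
\item[(ii)] We have $\sum_{m=1}^t\delta_m^*\calE\leq((t-1)n+c_0)\calV$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $\calL$ is nef, so for (i) it suffices to consider an integral curve $C$ over $\mathfrak l$. If $C$ is not in the support of $n\calV-\calE$, then $-\calE\cdot C=(n\calV-\calE)\cdot C\geq0$. Otherwise $\ell^n$, viewed as a section of $\OO(-\calE)$, vanishes on $C$. Local lifts of $f_i$ are sections of $\calM$, and any two of them differ by a section of $\ell^n\calL$. Their restrictions to $C$ therefore glue, and the resulting sections generate $\calM|_C$.

For (ii), let $\mathcal D$ be the right side minus the left side. By \eqref{E:phi}, it has nonnegative valuation at every point $(y,\iota)$ with $y\in Y_n(\Kbar)$. Suppose that a component of the fiber has negative multiplicity in $\mathcal D$, and take a closed point that lies on this component only. By normality, $-\mathcal D$ is effective near this point and passes through it. By flatness, the point is the specialization of some $(y,\iota)$. This is a contradiction.
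\end{proof}

\subsection{Proof of Proposition~\ref{P:touch}}\label{SS:end}
Give $\calM$ the metric of $\overline\calL$. Put $d=\dim Y$ and
\[
\mathsf d=[K:\QQ]\cdot(\calL_K^{\,d}),\qquad \eta=\frac{[K_{\mathfrak l}:\QQ_\ell]}{[K:\QQ]}\log\ell.
\]
The bundle $\calM_K=\calL_K$ is big and nef, so $\mathsf d>0$. Let $h_0$ be the supremum of the absolute height $h_{\overline\calL}$ on $\Omega_0\cap Y$. It is finite by Lemma~\ref{L:height}. By \eqref{E:phi}, every $y$ in the dense set $\Omega_n\cap Y_n$ satisfies
\[
h_{\overline\calM}(y)=h_{\overline\calL}(y)-n\eta\leq h_0-n\eta.
\]

Zhang's inequality \cite[Theorem 5.2]{Zha} applies to a hermitian line bundle that has a semipositive metric, is nef on the fibers, and is ample on the generic fiber. It says that the supremum of the height on a Zariski dense set is at least the normalized arithmetic self-intersection. For $\overline\calM$, this reads
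\begin{equation}\label{E:Zhang}
h_0-n\eta\geq\frac{\overline\calM^{\,d+1}}{(d+1)\mathsf d}.
\end{equation}
Here bigness suffices in place of ampleness. To see this, take an arithmetically ample $\overline{\mathcal N}$. Since $\calM_K$ is big, $h_{\overline{\mathcal N}}$ is bounded on a dense subset of $\Omega_n\cap Y_n$. Apply the inequality to $\overline\calM+\epsilon\overline{\mathcal N}$ on this subset and let $\epsilon\to0$.

We have $\overline\calL^{\,d+1}\geq0$ and
\[
\overline\calM^{\,d+1}=\overline\calL^{\,d+1}-\sum_{i=0}^d\calE\cdot\calL^i\cdot\calM^{d-i}.
\]
Each term of the sum is at most $n\calV\cdot\calL^i\cdot\calM^{d-i}=n\eta\mathsf d$, by Lemma~\ref{L:divisor}(i). For $i=d$ we can do better. The bundle $\calL$ is $\Delta$-invariant, so Lemma~\ref{L:divisor}(ii) gives
\[
t\,(\calE\cdot\calL^d)\leq((t-1)n+c_0)\,\eta\mathsf d.
\]
Substituting in \eqref{E:Zhang}, we obtain
\[
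h_0\geq\frac{(n-c_0)\eta}{t(d+1)}.
\]
None of $h_0,c_0,\eta,t,d$ depends on $n$. Taking $n$ large gives the desired contradiction.\qed

\section{The image of an inertia group}\label{S:local}

Choose a central extension $1\to Z\to\widetilde\calG\to\calG\to1$ of reductive groups over $\ZZ_\ell$, where $Z$ now denotes a torus and $\widetilde\calG^\der$ is simply connected. Put $D=\widetilde\calG/\widetilde\calG^\der$, so that $\pi_1=X_*(D)/X_*(Z)$. By Lang's theorem, $\widetilde\calG(\ZZ_\ell)$ surjects onto both $\calG(\ZZ_\ell)$ and $D(\ZZ_\ell)$. Hence
\begin{equation}\label{E:ab}
\calG(\ZZ_\ell)/S=D(\ZZ_\ell)/\operatorname{im}Z(\ZZ_\ell).
\end{equation}
Let $\OO$ be a finite unramified extension of $\ZZ_\ell$ that splits $D$, and put $R=\Res_{\OO/\ZZ_\ell}\GG_m$. For $\nu\in X_*(D)$, let $r_\nu\colon R\to D$ be $\nu$ followed by the norm. Its image on cocharacters is $\ZZ[\sigma]\nu$.

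Fix $\iota$. Let $F/\breve\QQ_\ell$ be an extension of degree $e<\ell-1$ that contains $\iota(K)$ and over which $A$ is semistable. Put $I=\Gal_F\subseteq I_\iota$. For a prime $\ell'\neq\ell$, the group $I$ acts unipotently on $V_{\ell'}$. It therefore fixes $K_A^\conn$, and $\rho(I)\subseteq\calG(\ZZ_\ell)$.

\begin{prop}\label{P:local}\hfill
\begin{enumerate}
\item[(i)] Let $H$ be a simple factor that does not commute with $\mu_\iota$, and let $\h$ be the Lie algebra of its closure in $\calG$. Then $I$ acts nontrivially on $\h/\ell\h$.
\item[(ii)] There is a lift $\nu\in X_*(D)$ of $[\mu_\iota]$ such that $\rho(I)$ and $r_{e\nu}(\OO^\times)$ have the same image in \eqref{E:ab}.
\end{enumerate}
\end{prop}

Part (ii) is a variant of Wintenberger's lifting theorem \cite{Win95}. We prove both parts with Breuil--Kisin modules.

\subsection{Reduction to the crystalline case}
Let $P$ be minimal among the parabolic $\QQ_\ell$-subgroups of $G$ that contain $\rho(I)$. It extends to a parabolic subgroup of $\calG$. Choose a Levi subgroup over $\ZZ_\ell$, and let $\rho'\colon I\to\calG(\ZZ_\ell)$ be the projection of $\rho|_I$ to it.

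The image of $\rho'$ lies in no proper rational parabolic subgroup of the Levi subgroup. By the Borel--Tits theorem, its Zariski closure is reductive. So $\rho'$ is the semisimplification of $\rho|_I$ on $V_\ell$. By semistability, $\rho|_I$ is an extension of a trivial representation by the Tate module of an $\ell$-divisible group. Thus $\rho'$ is crystalline.

The Hodge--Tate cocharacter of $\rho'$ is conjugate to $\mu_\iota$ under $P(\CC_\ell)$. The unipotent radical of the parabolic lifts to $\calG^{\rm sc}$, so $\rho'\equiv\rho|_I$ modulo $S$. If $\rho|_I$ is trivial on $\h/\ell\h$, then so is $\rho'$, which is the action on an associated graded space. It therefore suffices to prove the proposition for $\rho'$.

\subsection{Breuil--Kisin modules}
Let $\frS=\breve\ZZ_\ell[[u]]$, with Frobenius $\varphi$ satisfying $\varphi(u)=u^\ell$. Let $\xi\in\frS$ be the minimal polynomial of a uniformizer $\varpi$ of $F$. Then $\frS/\xi=\OO_F$ and $\xi\equiv u^e\pmod\ell$. Let $I_\infty\subseteq I$ be the subgroup that fixes a compatible system of $\ell$-power roots of $\varpi$. Let $\frS^{\rm ur}$ be the completed maximal unramified extension of the $\ell$-adic completion of $\frS[1/u]$. It carries commuting actions of $\varphi$ and $I_\infty$.

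We use Kisin's theory in the following form \cite[Theorem 1.2.1, Proposition 1.3.4, Corollary 1.3.5]{Kis}. The crystalline representation $\rho'$ gives elements $\Phi\in\calG(\frS[1/\xi])$ and $\beta\in\calG(\frS^{\rm ur})$ with
\begin{equation}\label{E:BK}
\Phi=\beta\,\varphi(\beta)^{-1},\qquad\rho'(\tau)=\beta^{-1}\tau(\beta)\quad\text{for }\tau\in I_\infty.
\end{equation}
In the Cartan decomposition over the completion of $\frS$ at the prime $(\xi)$, the element $\Phi$ has type $\mu_\iota^{-1}$. The same holds with any reductive $\ZZ_\ell$-group in place of $\calG$. Conversely, Lang's theorem solves the first equation in \eqref{E:BK} for any $\Phi$. The second equation then defines a representation of $I_\infty$, unique up to conjugation.

Since $\mu_\iota$ has weights $0$ and $1$, both $\xi\Phi$ and $\Phi^{-1}$ preserve $T_\ell\otimes\frS$.

\subsection{Proof of Proposition~\ref{P:local}}
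(i) Put $k=\overline\FF_\ell$, and suppose that $\rho'$ is trivial on $\h/\ell\h$. Let $\Psi$ and $B$ be the matrices by which $\Phi$ and $\beta$ act on $\h$, reduced modulo $\ell$. Then $B$ is fixed by $I_\infty$, so its entries lie in $k((u))$. We have $B=\Psi\varphi(B)$, and $u^e\Psi^{\pm1}$ is integral.

Let $a$ be the least valuation of an entry of $B$. From $\varphi(B)=\Psi^{-1}B$ we get $\ell a\geq a-e$. As $e<\ell-1$, this forces $a\geq0$. The same argument applies to $B^{-1}$. So $\Psi$ is invertible over $k[[u]]$. It follows that $\h$ preserves the image of $\xi\Phi$ in $T_\ell\otimes k[[u]]$.

The cokernel of $\xi\Phi$ on $T_\ell\otimes\frS$ is killed by $\xi$ and has projective dimension one. It is therefore free over $\OO_F$, and the image $N$ of $\xi\Phi$ in $T_\ell\otimes\OO_F$ is a direct summand. We have shown that $\h$ preserves $N\otimes k$.

Let $\mu'$ be a conjugate of $\mu_\iota$ with values in a split maximal torus of $\calG_{\OO_F}$, and let $N_1$ be its weight one summand. By the type of $\Phi$, the space $N_F$ is a $G(F)$-translate of $(N_1)_F$. By the Iwasawa decomposition, $N$ is a $\calG(\OO_F)$-translate of $N_1$. Hence $\h$ preserves $N_1\otimes k$. However, some root of $H$ pairs to $-1$ with $\mu'$. Its root vector is a nonzero endomorphism of $T_\ell\otimes k$ that lowers weights by one, so it does not preserve $N_1\otimes k$. This contradiction proves (i).

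(ii) The torus $Z$ splits over $\frS$, and $\frS[1/\xi]$ has trivial Picard group. So $\Phi$ lifts to an element $\widetilde\Phi\in\widetilde\calG(\frS[1/\xi])$. Its image in $D$ lies in $\nu(\xi)^{-1}D(\frS)$ for some $\nu\in X_*(D)$. Comparing Cartan types shows that $\nu$ lifts $[\mu_\iota]$. Through \eqref{E:BK}, this image defines a character $\chi\colon I_\infty\to D(\ZZ_\ell)$ that agrees with $\rho'$ in the quotient \eqref{E:ab}.

Let $\chi_{\rm LT}\colon\Gal_{\breve\QQ_\ell}\twoheadrightarrow\OO^\times$ be the Lubin--Tate character. The restriction of $r_\nu\circ\chi_{\rm LT}$ to $I$ is crystalline with Hodge--Tate cocharacter $\nu$. So it too is given by an element of $\nu(\xi)^{-1}D(\frS)$. The map $d\mapsto d\,\varphi(d)^{-1}$ is surjective on $D(\frS)$, by Lang's theorem and successive approximation. Hence $\chi=r_\nu\circ\chi_{\rm LT}$ on $I_\infty$.

The group $I_\infty$ surjects onto the abelianization of $I$. Indeed, the Galois closure of its fixed field has group $\ZZ_\ell(1)\rtimes\Gal(F(\zeta_{\ell^\infty})/F)$. The first factor consists of commutators, since $F$ contains no primitive $\ell$-th root of unity. Therefore $\rho'$ and $r_\nu\circ\chi_{\rm LT}$ agree in \eqref{E:ab} on all of $I$. Finally, $F/\breve\QQ_\ell$ is tame of degree $e$, so $\chi_{\rm LT}(I)=(\OO^\times)^e$.\qed

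\section{Proof of Theorem~\ref{T:main}(a) and (b)}\label{S:ab}

For $m$ prime to $\ell$, let $I_\iota^m$ be the unique open subgroup of index $m$ in $I_\iota$. Let $J^m$ be the closed subgroup generated by all the groups $\rho(I^m_\iota)$. It is normal in $\rho(\Gal_K)$, and $J^1=J$.

\begin{lemma}\label{L:commutator}
Suppose that, for every $\iota$, we have $me_\iota<\ell-1$ and $A$ is semistable over the local field fixed by $I^m_\iota$. Then $S\subseteq J^m\subseteq\calG(\ZZ_\ell)$.
\end{lemma}
\begin{proof}
The second inclusion was noted before Proposition~\ref{P:local}. Take a simple factor $H$, and let $N$ be the preimage of $J^m$ in $\calH^{\rm sc}(\ZZ_\ell)$. By (H2), it is a closed normal subgroup. By Propositions \ref{P:touch} and \ref{P:local}(i), some $\tau\in J^m$ has nontrivial image in $\calH^\ad(\FF_\ell)$. The group $N$ contains $[\tau,a]$ for every $a\in\calH^{\rm sc}(\ZZ_\ell)$.

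If all these commutators were central modulo $\ell$, then $a\mapsto[\tau,a]$ would be a homomorphism from the perfect group $\calH^{\rm sc}(\FF_\ell)$ to its center. It would be trivial, contradicting the choice of $\tau$. So $N$ surjects onto the quasi-simple group $\calH^{\rm sc}(\FF_\ell)$. The quotient $\calH^{\rm sc}(\ZZ_\ell)/N$ is then a perfect pro-$\ell$ group, and hence trivial. As $H$ was arbitrary, $S\subseteq J^m$.
\end{proof}

Suppose that $A$ is semistable above $\ell$. The lemma gives $S\subseteq J\subseteq\calG(\ZZ_\ell)$. By Proposition~\ref{P:Hadamard}, the classes $[\mu_\iota]$ generate a subgroup of index at most $b(g)$ in $\pi_1$. With (H3), this shows that $Q=\pi_1/\Lambda$ is finite of order prime to $\ell$.

Let $D^\Lambda\to D$ be the isogeny of tori for which $X_*(D^\Lambda)$ is the preimage of $\Lambda$ in $X_*(D)$. We have $\calG^\Lambda=(\widetilde\calG\times_DD^\Lambda)/Z$. So the image of $\calG^\Lambda(\ZZ_\ell)$ contains $S$, and in \eqref{E:ab} it agrees with the image of $D^\Lambda(\ZZ_\ell)$.

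By Proposition~\ref{P:local}(ii), the group $J/S$ is generated by the images of groups $r_{e_\iota\nu_\iota}(\OO^\times)$, where $\nu_\iota$ lifts $[\mu_\iota]$. Each $r_{e_\iota\nu_\iota}$ factors through $D^\Lambda$. Finitely many of them give a map $Z\times R\times\dots\times R\to D^\Lambda$ that is surjective on cocharacters. By Lemma~\ref{L:tori}, it is surjective on $\ZZ_\ell$-points. Thus $J$ is the image of $\calG^\Lambda(\ZZ_\ell)$. Applying Lemma~\ref{L:tori} to $D^\Lambda\to D$ gives
\begin{equation}\label{E:quotient}
\calG(\ZZ_\ell)/J\cong Q/(\ell\sigma-1)Q.
\end{equation}
This proves (b).

If $\ell$ is also unramified in $K$, then every $e_\iota$ equals $1$, so $|Q|\leq b(g)$. Since $J\subseteq\rho(\Gal_{K_A^\conn})$, part (a) follows from \eqref{E:conn} and \eqref{E:quotient}.\qed

\begin{proof}[Proof of Corollary~\ref{C:exact}]
By semistability, $K_A^\conn/K$ is unramified at all finite places. The same is then true of $K_1/K$, so $J\subseteq\rho(\Gal_{K_1})$.

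By \eqref{E:quotient}, the group $\rho(\Gal_{K_A^\conn})/J$ is abelian of order prime to $\ell$. The extension of $K_A^\conn$ that it defines is unramified above $\ell$. At any other finite place, inertia acts unipotently and so has pro-$\ell$ image. The extension is therefore unramified there as well, and it lies in $K_1$. Hence $\rho(\Gal_{K_1})=J$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}(c)}\label{S:abelian}

This section does not use the condition on $e_\iota$ in (H3). By \eqref{E:conn}, we may assume that $K=K_A^\conn$. All endomorphisms of $A$ are then defined over $K$.

Write the center of $\End(A)\otimes\QQ$ as a product of fields $\mathsf F=\prod\mathsf F_i$. Let $d_i$ be the $\mathsf F_i$-dimension of the corresponding part of $H_1(A(\CC),\QQ)$, so that $\sum d_i[\mathsf F_i:\QQ]=2g$. The determinant over $\mathsf F$ maps $M$ onto a subtorus $\mathsf D$ of $\Res_{\mathsf F/\QQ}\GG_m$. Call this map $\delta$.

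The central torus of $M$ lies in $\Res_{\mathsf F/\QQ}\GG_m$, where $\delta$ raises the $i$-th component to the power $d_i$. So $\delta$ maps it to $\mathsf D$ by an isogeny whose degree $n$ divides $\prod d_i^{[\mathsf F_i:\QQ]}$. In particular, $\ell\nmid n$ and $n\leq3^{2g/3}$. The group $G$ has the same central torus, so $\mathsf D$ is unramified at $\ell$ and extends to a torus over $\ZZ_\ell$.

The group $\ker(\delta|_G)/G^\der$ has order at most $n$. The group $G^\der$ has rank at most $g$, so its fundamental group has order at most $2^g$ and prime to $\ell$. Lang's theorem gives $[\calG^\der(\ZZ_\ell):S]\leq2^g$. By (H2), we find that
\begin{equation}\label{E:split}
i_\ell(A)\leq2^gn\cdot[\mathsf D(\ZZ_\ell):\delta\rho(\Gal_K)].
\end{equation}

Let $E$ be the field of definition of $\delta\circ\mu$. It lies in the splitting field of $\mathsf D$, so it is unramified at $\ell$. It also lies in $K$, because $\delta\circ\mu$ is determined by the action of $\mathsf F$ on $\Lie A$. Let $\mathsf r\colon\Res_{E/\QQ}\GG_m\to\mathsf D$ be $\delta\circ\mu$ followed by the norm. By \eqref{E:Blasius}, its image on cocharacters is $\delta(\ZZ\Sigma)$. The index of this subgroup divides $n\,[X_*(\mathsf T):\ZZ\Sigma]$. Put $\mathsf U=(\OO_E\otimes\ZZ_\ell)^\times$. Proposition~\ref{P:Hadamard} and Lemma~\ref{L:tori} give
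\begin{equation}\label{E:reflex}
[\mathsf D(\ZZ_\ell):\mathsf r(\mathsf U)]\leq n\,b(g).
\end{equation}

The representations $\delta\circ\rho_{A,\ell'}$, for all primes $\ell'$, combine to a homomorphism $\psi\colon\mathbb A_K^\times\to\mathsf D(\mathbb A_f)$. It comes from an algebraic Hecke character with values in $\mathsf F^\times$ \cite[\S5.4]{Zyw}. The algebraic part of such a character is determined by its Hodge--Tate cocharacters \cite[Chapter III, Appendix]{Ser68}. By \eqref{E:Blasius}, it is $\mathsf r\circ N_{K/E}$. Thus
\[
\psi(s)\in\mathsf D(\QQ)\cdot\mathsf r(N_{K/E}\,s)_f^{-1}\qquad\text{for all }s\in\mathbb A_K^\times,
\]
where the subscript denotes the finite part.

View $\mathsf U$ inside $\mathbb A_E^\times$, and put $\mathsf U_1=\mathsf U\cap E^\times N_{K/E}\mathbb A_K^\times$. By class field theory, $m=[\mathsf U:\mathsf U_1]$ divides $[K:E]$, and $m=1$ if $\ell$ is unramified in $K$.

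Take $u\in\mathsf U_1$. There are $s\in\mathbb A_K^\times$ and $\zeta\in\mathsf D(\QQ)$ with $\psi(s)=\zeta\,\mathsf r(u)^{-1}$. Both $\psi(s)$ and $\mathsf r(u)$ lie in compact subgroups, so $\zeta$ is a unit of $\mathsf F$. Since $M$ consists of symplectic similitudes, each component satisfies $\zeta_i\overline\zeta_i\in\QQ$. By Kronecker's theorem, $\zeta$ is a root of unity.

If $\mathsf F_i$ belongs to a simple factor of $A$ of dimension $g_i$, then $[\mathsf F_i:\QQ]\leq2g_i$. It has at most $6$ roots of unity when $g_i=1$, and at most $8g_i^2\leq6^{g_i}$ otherwise. So $\mathsf F$ has at most $6^g$ roots of unity. Therefore $\delta\rho(\Gal_K)$ contains a subgroup of index at most $6^gm$ in $\mathsf r(\mathsf U)$. Combining this with \eqref{E:split} and \eqref{E:reflex}, we get
\[
i_\ell(A)\leq12^gn^2\,b(g)\,m\leq(12\cdot3^{4/3})^g\,b(g)\,m\leq52^g\,b(g)\,m.
\]
This proves both assertions of (c).\qed

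\section{Proof of Theorem~\ref{T:base}}\label{S:base}

By Raynaud's criterion, $A$ is semistable over $K'=K(A[12])$. This is a Galois extension of $K$ of degree $O_g(1)$. Put $m=e\,[K':K]$. If $c$ is large enough in terms of $g$, then $m[K:\QQ]<\ell-1$.

For each $\iota$, the subgroups $I_\iota\cap\Gal_L$ and $I_\iota\cap\Gal_{K'}$ have index dividing $m$ in $I_\iota$. So both contain $I_\iota^m$, and Lemma~\ref{L:commutator} gives $S\subseteq J^m\subseteq\rho(\Gal_L)$. This is (H2) for $A_L$. Condition (H1) is unchanged by base extension. Condition (H3) holds because the absolute ramification indices of $L$ above $\ell$ are at most $e[K:\QQ]$. The proofs in \S\S\ref{S:ab}--\ref{S:abelian} therefore apply to $A_L$.\qed

\section{Proof of Theorem~\ref{T:sharp}}\label{S:sharp}

\subsection{Proof of (i)}
Let $E/\QQ$ be a Galois CM field with group $\Pi$ and complex conjugation $\kappa$. Let $P$ be a $\Pi$-set of cardinality $2g$ on which $\kappa$ acts freely, and let $y\colon P\to\{\pm1\}$ satisfy $y\circ\kappa=-y$. Then $P$ is the set of embeddings of a CM algebra, and $(1+y)/2$ is a CM type. Let $A$ be an abelian variety of this type, over a number field where it has good reduction everywhere.

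Suppose that the $\Pi$-translates of $y$ are $\pm y_1,\dots,\pm y_g$, with the $y_i$ pairwise orthogonal. On a set of representatives for $P/\kappa$, they form a Hadamard matrix, whose determinant is $\pm g^{g/2}$. By \eqref{E:Blasius}, the set $\Sigma$ consists of the functions $(1\pm y_i)/2$. So $G$ is the full torus of unitary similitudes of the CM algebra, and $\pi_1\cong\ZZ^{g+1}$. By \eqref{E:det}, the subgroup $\ZZ\Sigma$ has index $N=2^{1-g}g^{g/2}$.

Take a large prime $\ell\equiv1\pmod N$ that splits in $E$. Then $\Lambda=\ZZ\Sigma$, and $\ell\sigma-1$ kills $\pi_1/\Lambda$. Theorem~\ref{T:main}(b) and Corollary~\ref{C:exact} give $i_\ell(A_{K_1})=N$. It remains to construct $E$, $P$ and $y$.

For $g=2^k$, we use Sylvester's matrix. Let $E$ be an imaginary multiquadratic field of degree $2g$. Let $P$ be the set of pairs $(\chi,\epsilon)$, where $\epsilon=\pm1$ and $\chi$ is a character of $\Pi$ with $\chi(\kappa)=-1$. Put $\tau(\chi,\epsilon)=(\chi,\chi(\tau)\epsilon)$ and $y(\chi,\epsilon)=\epsilon$. The required orthogonality is that of characters. In this case $A$ is a product of $g$ elliptic curves.

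For $g=q+1$ with $q\equiv3\pmod4$ a prime power, we use Paley's matrix and its dicyclic symmetry group, which is a Hadamard group in the sense of Ito \cite{Ito}. Let $\chi$ be the quadratic character of $\FF_q$, and let $P=(\FF_q^2-\{0\})/(\FF_q^\times)^2$. Put $y_u(u')=\chi(\det(u,u'))$ when $u$ and $u'$ are independent, and $y_u(au)=\chi(a)$. This is $\SL_2(\FF_q)$-invariant and odd in each variable. On representatives of the $q+1$ lines, its matrix is $1+C$, where $C^t=-C$ and $CC^t=q$. The rows are therefore orthogonal.

Let $\Pi\subseteq\SL_2(\FF_q)$ be the normalizer of a nonsplit torus. Its order $2(q+1)$ is prime to the order $q(q-1)/2$ of a stabilizer, so $\Pi$ acts transitively on $P$. It is solvable, so Shafarevich's theorem \cite[Theorem 9.6.1]{NSW} gives a surjection $\Gal_\QQ\to\Pi$. The only involution in $\Pi$ is $-1$. If complex conjugation maps to $1$, multiply the surjection by the character of an imaginary quadratic field. The result is still surjective, because that field is disjoint from every totally real field. We obtain a CM field $E$ with $\kappa=-1$, and we take $y=y_u$ for any $u$.

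\subsection{Proof of (ii)}
We may assume that $g$ is large. By the prime number theorem for progressions, with its classical error term, there is a prime $q\equiv3\pmod4$ with $0\leq g-(q+1)=o(g/\log g)$. Take $A$ as in (i), of dimension $g'=q+1$, and multiply it by the $(g-g')$-th power of a non-CM elliptic curve. If $g>g'$, the connected monodromy group of the product is $G\times_{\GG_m}\GL_2$. Its integral points surject onto $\calG(\ZZ_\ell)$, so the index does not decrease. It is therefore at least $2^{1-g'}(g')^{g'/2}=(\frac12-o(1))^gg^{g/2}$ for infinitely many $\ell$.

\subsection{Proof of (iii)}
Let $A$ be the $g$-th power of a fixed non-CM elliptic curve over $\QQ$. For large $\ell$, the image of $\Gal_\QQ$ is $\GL_2(\ZZ_\ell)$ by \cite{Ser72}. Take $\ell\equiv1\pmod d$, and let $K$ be the subfield of degree $d$ in $\QQ(\zeta_\ell)$. Then $i_\ell(A_K)=d$. We can take $\q$ above a fixed ordinary prime $p$, so that $N(\q)\leq p^d$. Hence \eqref{E:range} holds for $A_K$ once $\ell$ is large.\qed

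\end{document}
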